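\documentclass[10pt]{amsart}

\usepackage{amssymb,amsthm,amsfonts,amsmath}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{quillen}{Quillen's conjecture}
\newtheorem*{mainthm}{Theorem \ref{main}}
\numberwithin{equation}{section}

\def\Aut{\mathrm{Aut}}
\def\Out{\mathrm{Out}}
\def\PSL{\mathrm{PSL}}
\def\PSU{\mathrm{PSU}}
\def\Sz{\mathrm{Sz}}
\def\ord{\mathrm{ord}}
\def\A{\mathcal{A}}
\def\K{\mathcal{K}}
\def\S{\mathcal{S}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\wt{\widetilde}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Helly's theorem and $p$-subgroup complexes]{Helly's theorem and acyclic $p$-subgroup complexes of dimension $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

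\begin{abstract}
Piterman, Sadofschi Costa and Viruel showed that a finite group $G$ has a nontrivial normal $p$-subgroup whenever its $p$-subgroup complex contains an acyclic $G$-invariant subcomplex of dimension $2$.
Their argument rests on the Oliver--Segev classification of fixed point free actions on acyclic $2$-complexes.
We give a short direct proof which uses nothing from that classification.
The main tool is Helly's theorem.
The list of finite simple groups is still needed, together with standard facts about its members.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $p$ a prime.
Write $\S_p(G)$ for the poset of nontrivial $p$-subgroups of $G$, on which $G$ acts by conjugation, and $\K(\S_p(G))$ for its order complex.
This complex was introduced by K.S. Brown \cite{Brown}.
D. Quillen \cite{Q} showed that its homotopy type is already carried by the subposet $\A_p(G)$ of elementary abelian subgroups, and that it is contractible when $O_p(G)$, the largest normal $p$-subgroup, is nontrivial.
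He asked for the converse, which in terms of integral homology reads as follows.

\begin{quillen}
A finite group $G$ for which $\K(\A_p(G))$ is acyclic has $O_p(G)\neq 1$.
\end{quillen}

The solvable case and the case of $p$-rank at most $2$ are in \cite{Q}.
Almost simple groups were treated by Aschbacher and Kleidman \cite{AK}, and most groups for $p>5$ by Aschbacher and Smith \cite{ASm}.
Piterman \cite{Pit} settled $p$-rank at most $4$.
A recent preprint \cite{OAI} gives a proof of the whole conjecture, building on a long sequence of earlier reductions.
None of these results is used here.

Our subject is the following theorem of Piterman, Sadofschi Costa and Viruel \cite[Theorem 3.2]{PSV}, which gives the conjecture in $p$-rank $3$.

\begin{mainthm}
Suppose that $\K(\S_p(G))$ contains a $G$-invariant acyclic subcomplex of dimension at most $2$. Then $O_p(G)\neq 1$.
\end{mainthm}

The proof in \cite{PSV} produces a simplex whose stabilizer is normal.
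For this it needs the main theorems of the long paper of Oliver and Segev \cite{OS}, which determine the groups acting without fixed points on acyclic $2$-complexes, as well as their description of the isotropy groups and their counts of orbits of cells.

We show that all of this can be avoided.
In an acyclic $2$-complex, subgroups have a common fixed point as soon as every three of them do.
This form of Helly's theorem reduces the problem to a simple group $L$, and it disposes in a few lines of the alternating groups of degree at least $7$ and the groups of Lie rank at least $2$.
For the other simple groups we do not try to decide whether fixed point free actions exist, which is the hard part of \cite{OS}.
We use instead that the vertices are $p$-subgroups.
In Lie rank $1$, the fixed set of a torus would be disconnected.
For a sporadic group, a suitable solvable subgroup would have no fixed vertex.

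The proof is not free of the classification of the finite simple groups.
Its external inputs are Smith's fixed point theorem, the odd order theorem, the list of simple groups, the basic structure of the groups of Lie type, and tabulated data on the sporadic groups.
Each is stated where it is used.

Several ingredients have been used before.
The fixed point theorem for solvable groups is due to Casacuberta and Dicks \cite{CD} and to Segev \cite{Seg}, and Proposition \ref{fixed}(a) is \cite[Theorem 3.4]{Seg}.
Proposition \ref{large} and the reduction to a simple group go back to \cite{Seg} and to Aschbacher and Segev \cite{ASe}.
So does the method of extracting a $2$-cycle from a few subgroups, such as opposite root subgroups; see also \cite[Sections 4 and 5(a)]{OS}.
We give complete proofs of what we need.
For Helly's theorem \cite{Helly} as a source of fixed points, see \cite{Farb}.
Looking for a solvable subgroup that normalizes no nontrivial $p$-subgroup is the method of Robinson \cite{Rob} and of \cite{AK}.
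Our contribution is the short route through these ideas.

\section{Fixed points in acyclic $2$-complexes}

Groups and simplicial complexes are finite, and a \emph{$2$-complex} has dimension at most $2$.
Homology is integral and $\wt H_{-1}(\emptyset)=\Z$, so acyclic complexes are nonempty and connected.
Actions are simplicial, and the stabilizer of a simplex is required to fix its vertices.
This is automatic for subcomplexes of order complexes, and it makes each fixed set $X^H$ a subcomplex.

Throughout this section $G$ acts on an acyclic $2$-complex $X$.
For a subcomplex $Y\subseteq X$ we have $H_2(Y)\subseteq H_2(X)=0$, and $H_1(Y)\cong H_2(X,Y)$ is a subgroup of the free abelian group $C_2(X,Y)$. Thus
\begin{equation}\label{sub}
H_k(Y)=0 \text{ for } k\geq 2, \text{ and } H_*(Y) \text{ is free abelian.}
\end{equation}

\begin{lemma}\label{solvable}
If $H\leq G$ is solvable, then $X^H$ is acyclic.
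\end{lemma}

\begin{proof}
We may assume $H\neq 1$. Take $N\triangleleft H$ of prime index $\ell$.
By induction $X^N$ is acyclic.
Smith's theorem \cite[Chapter III]{Bre} says that a group of order $\ell$ acting on a finite $\F_\ell$-acyclic complex has an $\F_\ell$-acyclic fixed set.
So $X^H=(X^N)^{H/N}$ is $\F_\ell$-acyclic, and by \eqref{sub} it is acyclic.
\end{proof}

\begin{lemma}\label{helly}
Let $Y_1,\dots,Y_n$ be subcomplexes of $X$, with intersection $I$ and union $W$.
\begin{enumerate}
\item[(a)] If any $k$ of them have acyclic intersection for $1\leq k<n$, then $\wt H_j(I)\cong \wt H_{j+n-1}(W)$ for all $j\in\Z$.
\item[(b)] If all $Y_i$ and all $Y_i\cap Y_j$ are acyclic, then $I$ is acyclic or empty. It is nonempty if every three of the $Y_i$ meet.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use induction on $n$, the case $n=1$ being trivial.
By induction $W'=Y_1\cup\dots\cup Y_{n-1}$ is acyclic.
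So is $Y_n$, and the Mayer--Vietoris sequence gives $\wt H_{j+n-1}(W)\cong\wt H_{j+n-2}(W'\cap Y_n)$.
Now apply the induction hypothesis to the complexes $Y_i\cap Y_n$, $i<n$.

(b) We may assume that $n\geq 3$ and that every three of the $Y_i$ meet, and we must show that $I$ is acyclic.
By induction on $n$, the hypothesis of (a) holds.
Then (a) and \eqref{sub} give $\wt H_j(I)=0$ for $j\geq 3-n$.
This covers all $j\geq -1$ when $n\geq 4$.
When $n=3$, the remaining group $\wt H_{-1}(I)$ vanishes because $I\neq\emptyset$.
\end{proof}

By the odd order theorem \cite{FT}, groups of odd order are solvable.
In particular, nonabelian simple groups are generated by involutions.
We also use repeatedly that two involutions generate a solvable group.

\begin{proposition}\label{fixed}
\leavevmode
\begin{enumerate}
\item[(a)] For every $H\leq G$, the complex $X^H$ is acyclic or empty.
\item[(b)] If every three (not necessarily distinct) of the subgroups $H_1,\dots,H_n$ have a common fixed point, then $\gen{H_1,\dots,H_n}$ has a fixed point.
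\end{enumerate}
\end{proposition}

\begin{proof}
(a) We use induction on $|H|$, for all actions on acyclic $2$-complexes.
If $|H|$ is odd, Lemma \ref{solvable} applies.
Otherwise the involutions $t\in H$ generate a normal subgroup $N\neq 1$.
By Lemmas \ref{solvable} and \ref{helly}(b), $X^N=\bigcap_t X^{\gen t}$ is acyclic or empty.
If it is acyclic, apply induction to the action of $H/N$ on $X^N$.

(b) By (a), Lemma \ref{helly}(b) applies to the complexes $X^{H_i}$.
\end{proof}

Recall that $K$ is \emph{quasisimple} if it is perfect and $K/Z(K)$ is simple.

\begin{lemma}\label{two}
Let $U^+$ and $U^-$ be solvable subgroups of $G$ with no common fixed point.
Let $K\leq G$ be solvable or quasisimple, and suppose that $K$ normalizes $U^+$ and $U^-$.
Then each of $KU^+$ and $KU^-$ has a fixed point.
\end{lemma}

\begin{proof}
By Lemma \ref{solvable} we may assume that $K$ is quasisimple.
The set $\Sigma=\{t\in K: t^2\in Z(K)\}$ generates $K$, and $\gen{s,t}U^\pm$ is solvable for all $s,t\in\Sigma$.
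By Proposition \ref{fixed}(b), applied to $U^\pm$ and the groups $\gen t$ with $t\in\Sigma$, it suffices to show that any $a,b,c\in\Sigma$ have a common fixed point.

Suppose they do not. Put
\[
W=X^{\gen a}\cup X^{\gen b}\cup X^{\gen c},\qquad D=X^{U^+}\sqcup X^{U^-}.
\]
The three pieces of $W$ and their pairwise intersections are acyclic, and their triple intersection is empty.
Hence $H_1(W)\cong\Z$ by Lemma \ref{helly}(a).
The same argument inside $X^{U^\pm}$ gives $H_1(W\cap X^{U^\pm})\cong\Z$, so $H_1(W\cap D)\cong\Z^2$.
Also $H_1(D)=0$.
The Mayer--Vietoris sequence
\[
0=H_2(W\cup D)\longrightarrow H_1(W\cap D)\longrightarrow H_1(W)\oplus H_1(D)
\]
now embeds $\Z^2$ in $\Z$, which is absurd.
\end{proof}

Below, Lie rank means the rank of the $BN$-pair.
The Tits group ${}^2F_4(2)'$ is counted with the sporadic groups.
The groups $B_2(2)'\cong\PSL_2(9)$, $G_2(2)'\cong\PSU_3(3)$ and ${}^2G_2(3)'\cong\PSL_2(8)$ are counted as groups of rank $1$, as are $A_5\cong\PSL_2(4)$ and $A_6\cong\PSL_2(9)$.

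\begin{proposition}\label{large}
If $G$ is an alternating group $A_n$ with $n\geq 7$, or a simple group of Lie type of rank $l\geq 2$, then $X^G\neq\emptyset$.
\end{proposition}

\begin{proof}
Any three of $(1\,2),(2\,3),(3\,4),(4\,5)$ generate a solvable group.
So every subgroup of $G$ isomorphic to $S_5$ has a fixed point, by Proposition \ref{fixed}(b).
The group $A_n$ is generated by $3$-cycles of the form $(1\,2\,i)$.
Any three of these lie in the alternating group on five letters, which for $n\geq 7$ is contained in a copy of $S_5$ inside $A_n$.
A second application of Proposition \ref{fixed}(b) gives a fixed point of $A_n$.

Now let $G$ be of Lie type.
We use the following facts \cite[Sections 2.3--2.6]{GLS}.
The root subgroups $R_1^\pm,\dots,R_l^\pm$ of the fundamental roots and their negatives generate $G$.
Each $K_i=\gen{R_i^+,R_i^-}$ is solvable or quasisimple.
It normalizes the unipotent radicals $U_i^+$ and $U_i^-$ of the corresponding pair of opposite minimal parabolic subgroups.
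These radicals are nilpotent, and $R_j^\pm\leq U_i^\pm$ for $j\neq i$.

It follows that $\gen{U_i^+,U_i^-}$ is a nontrivial normal subgroup of $G$, so it equals $G$.
Suppose $X^G=\emptyset$.
Then by Lemma \ref{two} each group $K_iU_i^\pm$ has a fixed point.
Among any three of the generating root subgroups, two have the same sign $\varepsilon$.
If the third is $R_i^+$ or $R_i^-$, then all three lie in $K_iU_i^\varepsilon$.
Proposition \ref{fixed}(b) gives $X^G\neq\emptyset$, a contradiction.
\end{proof}

\section{The almost simple case}

We identify a nonabelian simple group with its group of inner automorphisms.
The $p$-rank $m_p(L)$ is the largest rank of an elementary abelian $p$-subgroup of $L$.

\begin{theorem}\label{simple}
If $L$ is a nonabelian simple group, then $\K(\S_p(\Aut(L)))$ has no $L$-invariant acyclic subcomplex of dimension at most $2$.
\end{theorem}

\begin{proof}
Suppose that $Y$ is such a subcomplex.
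If $H\leq L$ and $P$ is a vertex of $Y^H$, then $[P,H]\leq P\cap L$. Hence
\begin{equation}\label{dich}
P\cap L\neq 1 \quad\text{or}\quad P \text{ centralizes } H.
\end{equation}
For $H=L$ both alternatives are impossible, so $Y^L=\emptyset$.
By Proposition \ref{large} and the classification of the finite simple groups, $L$ has Lie rank $1$ or is sporadic.

\medskip
\noindent\emph{Case 1: $L$ has Lie rank $1$.}
Then $L$ is $\PSL_2(q)$ with $q\geq4$, $\PSU_3(q)$ with $q\geq3$, $\Sz(q)$ with $q\geq 8$, or ${}^2G_2(q)$ with $q\geq27$.
Put $d=\gcd(2,q-1)$, $\gcd(3,q+1)$, $1$, $1$ respectively.
Let $F=\F_{q^2}$ in the unitary case and $F=\F_q$ otherwise, and let $\ell$ be the characteristic of $F$.
Choose opposite Borel subgroups $B=U\rtimes T$ and $B^-=U^-\rtimes T$.
The following facts are standard (see \cite[Chapter 2]{GLS} and \cite[Chapters 3 and 4]{Wil}).
\begin{itemize}
\item $U$ and $U^-$ are distinct Sylow $\ell$-subgroups of $L$, and distinct Sylow $\ell$-subgroups intersect trivially. The subgroup $B$ is maximal in $L$, and $C_U(T)=1$.
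\item $N_{\Aut(L)}(U)=U\rtimes(\hat T\rtimes\Aut(F))$. Here $\hat T\cong F^\times$ acts faithfully on $U$, the group $\Aut(F)$ acts naturally on $\hat T$, and $T$ has index $d$ in $\hat T$.
\end{itemize}
Since $|T|=(|F|-1)/d>\sqrt{|F|}-1$, no proper subfield of $F$ contains $T$.
So $\Aut(F)$ acts faithfully on $T$.
Together with $C_U(T)=1$, this shows that
\begin{equation}\label{torus}
\text{the centralizer of $T$ in $N_{\Aut(L)}(U)$ is the $\ell'$-group $\hat T$.}
\end{equation}
In particular $C_{\Aut(L)}(B)=1$.

By Lemma \ref{solvable}, $Y^B$ has a vertex $P$.
By \eqref{dich} we have $P\cap L\neq1$, and this subgroup is normal in $B$ because $B$ is maximal in the simple group $L$.
If $p\neq\ell$, then $P\cap L$ lies in $T$ and centralizes $U$, contrary to faithfulness.
Thus $p=\ell$ and $1\neq P\cap L\leq U$.
In the same way $Y^{B^-}$ has a vertex $P^-$ with $1\neq P^-\cap L\leq U^-$.

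Let $\Gamma$ be the set of vertices $Q$ of $Y^T$ with $1\neq Q\cap L\leq U$.
It contains $P$ but not $P^-$.
Suppose that $Q\in\Gamma$ is joined to $R$ by an edge of $Y^T$, and let $S$ be the larger of $Q$ and $R$.
The $\ell$-group $S\cap L$ meets $U$ nontrivially and is normal in $S$.
By the trivial intersection property, $S\cap L\leq U$ and $S$ normalizes $U$.
So $R\cap L\leq U$ and $R$ normalizes $U$.
By \eqref{torus}, $R$ does not centralize $T$, and then \eqref{dich} gives $R\in\Gamma$.
Hence no path in $Y^T$ joins $P$ to $P^-$.
This contradicts Lemma \ref{solvable}.

\medskip
\noindent\emph{Case 2: $L$ is sporadic or the Tits group.}
Here $|\Out(L)|\leq2$.
Table \ref{tab} lists a Frobenius subgroup $H=\gen x\rtimes C_e$ of $L$, where $x$ has prime order $r$ and $C_L(x)=\gen x$.
In the rows without an asterisk we also have $C_{\Aut(L)}(x)=\gen x$.
These facts can be read from the character tables in \cite{Atlas}.
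The bounds on the ranks come from \cite[Table 5.6.1]{GLS}; for $\mathbb B$, $\mathbb M$ and ${}^2F_4(2)'$ they follow from the group orders alone.

\begin{table}[ht]
\centering
\begin{tabular}{l|cc|cc}
$L$ & $r$ & $e$ & $m_p(L)$, $p$ odd & $m_2(L)$\\ \hline
$M_{11},\ M_{12},\ M_{22},\ J_1,\ HS$ & 11 & 5 & $\leq 2$ & $\leq 4$\\
$Suz,\ Fi_{22},\ {}^2F_4(2)'$ & 13 & 6 & $\leq 5$ & $\leq 11$\\
$He$ & 17 & 8 & $\leq 2$ & $\leq 6$\\
$Fi_{23}$ & 17 & 16 & $\leq 6$ & $\leq 11$\\
$J_3,\ HN,\ Th$ & 19 & 9 & $\leq 5$ & $\leq 6$\\
$M_{23},\ M_{24},\ Co_3,\ Co_2$ & 23 & 11 & $\leq 5$ & $\leq 10$\\
$Ru,\ J_4,\ Fi_{24}'$ & 29 & 14 & $\leq 7$ & $\leq 11$\\
$O'N$ & 31 & 15 & $\leq 4$ & $\leq 3$\\
$\mathbb M$ & 59 & 29 & $\leq 20$ & $\leq 46$\\
$Ly$ & 67 & 22 & $\leq 5$ & $\leq 4$\\ \hline
$J_2$ & 7 & 6 & $\leq 2$ & $*$\\
$McL$ & 11 & 5 & $\leq 4$ & $*$\\
$Co_1$ & 23 & 11 & $\leq 6$ & $*$\\
$\mathbb B$ & 47 & 23 & $\leq 13$ & $*$
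\end{tabular}
\medskip
\caption{Frobenius subgroups and $p$-ranks.}\label{tab}
\end{table}

If $p=r$, then the Sylow $p$-subgroups of $\Aut(L)$ have order $p$.
So $Y$ has no edges and is a single vertex, contrary to $Y^L=\emptyset$.

Suppose next that $p\neq r$, and that $p$ is odd or the row of $L$ has no asterisk.
Then $x$ centralizes no nontrivial $p$-subgroup of $\Aut(L)$.
By Lemma \ref{solvable} and \eqref{dich}, $Y^H$ has a vertex $P$ with $P\cap L\neq1$.
Thus $V=\Omega_1(Z(P\cap L))$ is an $\F_pH$-module on which $x$ acts nontrivially, and some eigenvalue of $x$ is a primitive $r$th root of unity.
The set of eigenvalues is closed under $\zeta\mapsto\zeta^p$.
It is also closed under $\zeta\mapsto\zeta^k$ for the $e$ residues $k$ such that $x^k$ is conjugate to $x$ in $H$.
Therefore
\[
m_p(L)\geq\dim V\geq\max\{e,\ord_r(p)\},
\]
where $\ord_r(p)$ is the order of $p$ modulo $r$.
This contradicts the table.
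Indeed, every listed bound is less than $e$, except for the bounds on $m_2(L)$ when $r=13$ or $59$, and there $\ord_{13}(2)=12$ and $\ord_{59}(2)=58$.

Finally let $p=2$, and let $L$ be $J_2$, $McL$, $Co_1$ or $\mathbb B$.
By \cite{Atlas} and \cite[Chapter 5]{Wil}, $L$ has a solvable maximal subgroup $M$ of shape
\[
5^2{:}D_{12},\qquad 5^{1+2}{:}3{:}8,\qquad 7^2{:}(3\times 2A_4),\qquad 47{:}23
\]
respectively.
Let $Q\triangleleft M$ be the normal Sylow subgroup of order $5^2$, $5^3$, $7^2$ or $47$.
No involution of $\Aut(L)$ has a centralizer of order divisible by $|Q|$ \cite{Atlas}.
So by Lemma \ref{solvable} and \eqref{dich}, $Y^M$ has a vertex $P$ with $P\cap L\neq1$.
By maximality, $P\cap L$ is normal in $M$.
But then this nontrivial $2$-group centralizes $Q$, a contradiction.
\end{proof}

\section{The general case}

\begin{theorem}\label{main}
Suppose that $\K(\S_p(G))$ contains a $G$-invariant acyclic subcomplex of dimension at most $2$. Then $O_p(G)\neq 1$.
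\end{theorem}

\begin{proof}
Let $X$ be the subcomplex and assume $O_p(G)=1$.
Choose $N$ maximal among the normal subgroups of $G$ with $X^N\neq\emptyset$.
Put $Y=X^N$ and $\bar G=G/N$.
Then $Y$ is acyclic by Proposition \ref{fixed}(a), and no nontrivial normal subgroup of $\bar G$ has a fixed point in $Y$.

A vertex $P$ of $Y$ is normalized by $N$, so
\[
[P,N]\leq P\cap N\leq O_p(N)\leq O_p(G)=1.
\]
Hence $PN=P\times N$ and $P=O_p(PN)$.
It follows that $P\mapsto PN/N$ identifies $Y$ with a $\bar G$-invariant subcomplex of $\K(\S_p(\bar G))$.
In particular $\bar G\neq1$.

Let $M$ be a minimal normal subgroup of $\bar G$.
By Lemma \ref{solvable} it is not solvable, so $M=L_1\times\dots\times L_k$ with the $L_i$ conjugate nonabelian simple groups.
We claim that no $L_i$ has a fixed point in $Y$.
Otherwise all of them do.
Three involutions in $L_1\cup\dots\cup L_k$ either lie in a single factor, or one of them commutes with the other two and they generate a solvable group.
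In both cases they have a common fixed point.
Proposition \ref{fixed}(b) then gives $Y^M\neq\emptyset$, which is false.

So no simple factor of the socle of $\bar G$ has a fixed point.
Suppose that there are two distinct factors $L$ and $L'$.
By Proposition \ref{fixed}(b), some involutions $a,b,c\in L'$ have no common fixed point.
Since $L$ centralizes them, Lemma \ref{two} applies with $K=L$, $U^+=\gen{a,b}$ and $U^-=\gen c$.
It gives a fixed point of $L$, a contradiction.

The socle of $\bar G$ is therefore a nonabelian simple group $L$, and $L\leq\bar G\leq\Aut(L)$.
Now $Y$ is a subcomplex of the kind excluded by Theorem \ref{simple}.
\end{proof}

The applications to Quillen's conjecture given in \cite{PSV} all pass through the following consequence.

\begin{corollary}
Assume that some $G$-invariant subcomplex of $\K(\S_p(G))$ of dimension at most $2$ has the homotopy type of $\K(\S_p(G))$.
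If $\K(\A_p(G))$ is acyclic, then $O_p(G)\neq1$.
In particular, Quillen's conjecture is true when $m_p(G)\leq3$.
\end{corollary}

\begin{proof}
The complexes $\K(\A_p(G))$ and $\K(\S_p(G))$ are homotopy equivalent \cite[Proposition 2.1]{Q}.
So the given subcomplex is acyclic, and Theorem \ref{main} applies.
For the last assertion take the subcomplex $\K(\A_p(G))$ itself, whose dimension is $m_p(G)-1$.
\end{proof}

\begin{thebibliography}{GLS98}

\bibitem[AK90]{AK} M. Aschbacher and P.B. Kleidman, \emph{On a conjecture of Quillen and a lemma of Robinson}, Arch. Math. 55 (1990), 209--217.

\bibitem[ASe93]{ASe} M. Aschbacher and Y. Segev, \emph{A fixed point theorem for groups acting on finite $2$-dimensional acyclic simplicial complexes}, Proc. London Math. Soc. (3) 67 (1993), 329--354.

\bibitem[ASm93]{ASm} M. Aschbacher and S.D. Smith, \emph{On Quillen's conjecture for the $p$-groups complex}, Ann. of Math. (2) 137 (1993), 473--529.

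\bibitem[Atl85]{Atlas} J.H. Conway, R.T. Curtis, S.P. Norton, R.A. Parker and R.A. Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.

\bibitem[Bre72]{Bre} G.E. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem[Bro75]{Brown} K.S. Brown, \emph{Euler characteristics of groups: the $p$-fractional part}, Invent. Math. 29 (1975), 1--5.

\bibitem[CD92]{CD} C. Casacuberta and W. Dicks, \emph{On finite groups acting on acyclic complexes of dimension two}, Publ. Mat. 36 (1992), 463--466.

\bibitem[Far09]{Farb} B. Farb, \emph{Group actions and Helly's theorem}, Adv. Math. 222 (2009), 1574--1588.

\bibitem[FT63]{FT} W. Feit and J.G. Thompson, \emph{Solvability of groups of odd order}, Pacific J. Math. 13 (1963), 775--1029.

\bibitem[GLS98]{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The classification of the finite simple groups, Number 3}, Math. Surveys Monogr. 40.3, Amer. Math. Soc., 1998.

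\bibitem[Hel30]{Helly} E. Helly, \emph{\"Uber Systeme von abgeschlossenen Mengen mit gemeinschaftlichen Punkten}, Monatsh. Math. Phys. 37 (1930), 281--302.

\bibitem[OS02]{OS} B. Oliver and Y. Segev, \emph{Fixed point free actions on $\Z$-acyclic $2$-complexes}, Acta Math. 189 (2002), 203--285.

\bibitem[Ope26]{OAI} OpenAI, \emph{Rational homology and Quillen's conjecture}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[Pit21]{Pit} K.I. Piterman, \emph{An approach to Quillen's conjecture via centralisers of simple groups}, Forum Math. Sigma 9 (2021); arXiv:2003.06384.

\bibitem[PSV21]{PSV} K.I. Piterman, I. Sadofschi Costa and A. Viruel, \emph{Acyclic $2$-dimensional complexes and Quillen's conjecture}, Publ. Mat. 65 (2021), 129--140.

\bibitem[Qui78]{Q} D. Quillen, \emph{Homotopy properties of the poset of nontrivial $p$-subgroups of a group}, Adv. Math. 28 (1978), 101--128.

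\bibitem[Rob88]{Rob} G.R. Robinson, \emph{Some remarks on permutation modules}, J. Algebra 118 (1988), 46--62.

\bibitem[Seg93]{Seg} Y. Segev, \emph{Group actions on finite acyclic simplicial complexes}, Israel J. Math. 82 (1993), 381--394.

\bibitem[Wil09]{Wil} R.A. Wilson, \emph{The finite simple groups}, Grad. Texts in Math. 251, Springer, 2009.

\end{thebibliography}

\end{document}
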